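# The exact complexity of Nash equilibria in games on graphs with signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of pure Nash equilibria in concurrent games on graphs that are monitored through signals. With a public signal, existence and constrained existence are EXPTIME-complete for any mixture of ω-regular payoffs, visible or not, and publicly visible mean payoffs. This closes both complexity gaps left by Bouyer. We then drop the public signal and classify all monitoring architectures: each is either undecidable or $k$-EXPTIME-complete for an explicit $k$. The main tool is an algorithm for two-player games that combine a parity condition with several liminf and limsup mean payoffs.

## 1 Introduction

In a concurrent game on a graph, several players repeatedly choose actions, and their joint choice moves a token. Each player has her own payoff function on the resulting infinite play. A Nash equilibrium is a profile of strategies from which nobody gains by deviating alone. When the players only receive signals about the play, a deviation may go unnoticed, and its author may never be identified.

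Bouyer [Bou18] studied the case of a *public* signal, common to all players. Using an epistemic game abstraction, she proved that the constrained existence of a pure equilibrium is in EXPSPACE for publicly visible parity payoffs, and in $\mathrm{NP}^{\mathrm{NEXPTIME}}$ for publicly visible mean payoffs. Her lower bound in both cases is EXPTIME. She suggested that visibility could be dispensed with for ω-regular payoffs, and showed that it cannot simply be dropped for mean payoffs. She also asked about richer patterns of information.

We prove that both problems are EXPTIME-complete. The upper bound needs no visibility or prefix-independence for ω-regular payoffs, and it allows both kinds of payoff in one game.

This is the first level of a complete classification (Theorem 3). An *architecture* specifies which players see at least as much as which others, and who sees the weights of each mean payoff. We show the following.

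- With two players and arbitrary private signals, the problem is EXPTIME-complete if each mean payoff is visible to the *opponent* of its owner.
- With three or more players, it is $k$-EXPTIME-complete if the signals form a chain with $k$ levels and every mean payoff is visible to everybody.
- Every other architecture is undecidable.

The upper bounds come from a two-player game whose winning condition is a parity condition together with several mean-payoff conditions, with thresholds to be found. We solve such games in time polynomial in the arena and the largest weight, with an exponent polynomial in the numbers of priorities and dimensions. As a by-product, multi-dimensional mean-payoff parity games with unrestricted strategies are coNP-complete. Their decidability is listed as open in [Naj26].

**Further related works.** For qualitative objectives, the border of decidability was largely known. Equilibrium existence is decidable for two imperfectly informed players and undecidable for three [GPW18, FGR18]. For two-player turn-based parity games it is EXPTIME-complete [FGR18]. Berthon et al. [BMM+21] prove decidability for hierarchical observations and LTL objectives, by a method whose cost is a tower of exponentials. None of these results covers mean payoffs. Communication between players is a different extension, studied in [BT19].

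Our treatment of the hierarchy follows the automata-theoretic method of [PR90, KV01], also used in [BMM+21]. Our lower bounds adapt ideas of Reif and Peterson [Rei84, PR79] and of Degorre et al. [DDG+10]. The additional difficulty is that an equilibrium condition never constrains all the strategies at once, because one player has to deviate.

Multi-dimensional mean-payoff games are solved in [VCD+15], and in [CV13] by separating hyperplanes and an argument in the style of Blackwell [Bla56]. Unknown thresholds are treated in [BR15]. A parity condition is added in [CHJ05] for one dimension, and in [CRR14] for finite-memory strategies. Section 4 combines these ideas with Zielonka's recursion [Zie98].

## 2 Definitions

A quantity is *$j$-fold exponential* if it is bounded by a tower of $j$ exponentials applied to a polynomial in the input size. For $j=0$ this means polynomial.

### 2.1 Concurrent multiplayer games with signals

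**Definition 1.** A *game with signals* is a tuple
$$\mathcal G=\langle V,v_{\rm init},\mathrm{Agt},\mathrm{Act},\Sigma,\mathrm{Tab},(\ell_A)_{A\in \mathrm{Agt}},(\mathrm{payoff}_A)_{A\in \mathrm{Agt}}\rangle$$
with finite sets of vertices $V$, players $\mathrm{Agt}$, actions $\mathrm{Act}$ and signal values $\Sigma$. There are at least two players. The table $\mathrm{Tab}:V\times\mathrm{Act}^{\mathrm{Agt}}\to V$ is given explicitly. A *transition* is a triple $(v,m,\mathrm{Tab}(v,m))$, and a *play* is an infinite sequence of consecutive transitions from $v_{\rm init}$. The signal $\ell_A$ maps transitions to $\Sigma$, and $\mathrm{payoff}_A$ maps plays to reals. The signal is *public* if all the $\ell_A$ are equal.

This is the model of [Bou18], with two harmless changes. First, signals may depend on the source of a transition, which amounts to storing the previous vertex. Second, all actions are always available. We make the usual assumption that players know which actions they may use, as is needed in [Bou18] to make arbitrary deviations compatible with observation. An unavailable action can then be read as a fixed available one.

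We extend $\ell_A$ letter by letter to sequences. A player who follows her strategy can recompute her past actions from her signals. We may therefore take a *strategy* of $A$ to be a map $\sigma_A:\Sigma^*\to\mathrm{Act}$.

Given a profile $\sigma$, an *$A$-deviation* is a play in which each $B\ne A$ plays $\sigma_B(\ell_B(h))$ after every prefix $h$. The outcome $\mathrm{out}(\sigma)$ is itself an $A$-deviation for every $A$. Player $A$ can produce any $A$-deviation by playing a fixed sequence of actions. Hence $\sigma$ is a *Nash equilibrium* exactly when
$$\mathrm{payoff}_A(\rho)\le \mathrm{payoff}_A(\mathrm{out}(\sigma))\quad\text{for every }A\text{ and every }A\text{-deviation }\rho .$$

**Payoff functions.** A *regular payoff* is given by a list of nondeterministic Büchi automata over transitions, each with a rational value. One of them accepts everything. The payoff of a play is the largest value of an automaton that accepts it. Parity, reachability and safety objectives have such descriptions of polynomial size. No visibility is required.

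A *mean payoff* is the liminf or the limsup of the averages of integer weights $w_A(t)$ on transitions, written in binary. It is *visible to $B$* if $w_A(t)$ is a function of $\ell_B(t)$.

### 2.2 Two-player turn-based game structures

An *arena* is a finite directed graph without dead ends, possibly with parallel edges, whose states are divided between Eve and Adam. States carry priorities, and each edge $e$ carries a weight $u(e)\in\mathbb Z^d$. The coordinates are partitioned as $I\sqcup J$.

For an infinite sequence of weights, $\mathrm{MP}_i$ denotes the liminf of the averages of coordinate $i$ if $i\in I$, and their limsup if $i\in J$. For $\theta\in\mathbb R^d$, the condition $\Omega(\theta)$ requires that

- the largest priority seen infinitely often is even, and
- $\mathrm{MP}_i\ge\theta_i$ for all $i$.

We use three classical facts.

**(F1)** In a one-dimensional mean-payoff game with real weights, both players have positional strategies that are optimal from all states. Eve's keeps the liminf at least the value, and Adam's keeps the limsup at most the value [EM79]. With integer weights and $N$ states, the values are fractions with denominator at most $N$. They are computable in time polynomial in the arena and the largest absolute weight [ZP96].

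**(F2)** Parity games on countable graphs with finitely many priorities are positionally determined [Zie98].

**(F3)** A Büchi automaton with $s$ states can be converted to a complete deterministic parity automaton for the complement language, with $2^{O(s\log s)}$ states and $O(s)$ priorities. The time is polynomial in this bound and the alphabet size [Pit07].

### 2.3 The problems and their complexity

The *constrained existence problem* asks, given $\mathcal G$ and vectors $\nu,\nu'$ over $\mathbb Q\cup\{\pm\infty\}$, whether some Nash equilibrium has a payoff vector $p$ with $\nu\le p\le\nu'$. The *existence problem* is the case without constraints.

**Definition 2.** An *architecture* consists of a set $\mathrm{Agt}$ of $n\ge2$ players, a preorder $\preceq$ on it, and a payoff type for each player: regular, liminf or limsup. For each player $A$ of the last two types, it also specifies an upward-closed set $U_A\subseteq\mathrm{Agt}$. A game *has* this architecture if

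- its payoffs have the given types,
- $\ell_A(t)$ is a function of $\ell_B(t)$ whenever $A\preceq B$, and
- each mean payoff $\mathrm{payoff}_A$ is visible to all players in $U_A$.

The architecture is *tame* in the following two cases.

1. $n=2$, and each $U_A$ contains the opponent of $A$. Its *height* is then $1$.
2. $n\ge3$, the preorder is total, and each $U_A$ equals $\mathrm{Agt}$. Its *height* is then the number of equivalence classes of $\preceq$.

**Theorem 3.** *Fix an architecture.*

1. *If it is not tame, the existence problem is undecidable.*
2. *If it is tame of height $k$, the existence problem and the constrained existence problem are $k$-EXPTIME-complete.*

*The upper bound holds even if the architecture is part of the input, provided that it is tame of height at most $k$.*

**Corollary 4.** *For games with a public signal, in which each payoff is regular or a publicly visible mean payoff, both problems are EXPTIME-complete. This holds for every fixed number $n\ge2$ of players, and when $n$ is part of the input.*

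### 2.4 Undecidability results

All our reductions share one construction. Signals are made of *messages*. A public message reaches everybody, and a message *sent to $C$* reaches exactly the players $B\succeq C$. Such signals respect $\preceq$.

For each player $A$ there is a sink $\mathrm{win}_A$, which is publicly announced forever. There $A$ gets $1$ and the others get $0$. This can be expressed by a Büchi condition, or by a mean payoff visible to all, so it suits every payoff type. Payoffs that we do not mention are $0$.

We single out a player $Z$. A *module* is a game in which $Z$ always gets $0$. A profile *passes* a module if, for every $A\neq Z$, all $A$-deviations give $A$ a payoff at most $0$.

**Lemma 5.** *From modules $T_1,\dots,T_r$ one can build, in polynomial time, a game that has a Nash equilibrium if and only if a single profile passes all the $T_j$.*

*Proof.* In an additional first round each player picks a number modulo $r+1$. If the sum is $0$, the game goes to $\mathrm{win}_Z$. If it is $j\ne0$, the game enters $T_j$ with a public message that does not depend on $j$. Whatever the others pick, each player can force each of these $r+1$ results.

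The outcome of an equilibrium goes to $\mathrm{win}_Z$, since otherwise $Z$ would deviate. So all other players get $0$. As each of them can force each $T_j$, the strategies used after the entry message pass all modules.

Conversely, let everybody pick $0$, and follow a passing profile after the entry message. Then $Z$ has her largest payoff, and nobody else can exceed $0$. ∎

The first result is a variant of a classical one [PR79, FGR18].

**Proposition 6.** *If $n\ge3$ and $\preceq$ is not total, the existence problem is undecidable.*

*Proof.* It is undecidable whether a finite set of Wang tiles can tile $\mathbb N^2$ [Ber66]. Let $B,B'$ be incomparable, let $A$ be a third player, and put $Z=B$.

There is one module. Player $A$ may send one message to $B$, in a round $i$ of her choice. She then sends one message to $B'$, in round $i$ or $i+1$. After receiving her message, each of $B,B'$ plays one tile per round. The module goes to $\mathrm{win}_A$ unless all of the following hold:

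- consecutive tiles of $B$ match horizontally;
- if the messages were simultaneous, the $j$-th tile of $B'$ equals that of $B$, for all $j$;
- otherwise, the $j$-th tile of $B'$ fits on top of that of $B$, for all $j$.

These checks need only a bounded number of stored tiles.

Neither of $B,B'$ sees the other's message. So their strategies define rows $R_i$ and $R'_i$, played in response to a message in round $i$. The module is passed exactly when, for all $i$, the row $R_i$ is horizontally consistent, $R_i=R'_i$, and $R'_{i+1}$ fits on $R_i$. Such rows exist if and only if there is a tiling. ∎

**Proposition 7.** *Let $A$ have a mean payoff, of either type. The existence problem is undecidable if (a) some $B\ne A$ is outside $U_A$, or (b) $n\ge3$ and $A\notin U_A$.*

*Proof.* We reduce from non-halting of deterministic counter machines started with zero counters [Min67], using restarts as in [DDG+10]. Instructions increment a counter, or test it and decrement it if it is nonzero.

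We may assume that the counters are $o(t)$ after $t$ steps. To arrange this, after each original instruction we increment an auxiliary counter, transfer it to a second one, and transfer it back.

*The module.* A *driver* and an *announcer* play a sequence of blocks. A block begins with a round of weight $0$ and public message $\#$. In this round the driver secretly chooses a counter $c$ and a sign $s\in\{1,-1\}$.

The machine is then simulated from its initial control state, one step per round. The module stores the control state, and the announcer supplies the results of the tests. Each step is public. Its weight for $A$ is $s$ times the change it makes to $c$, and this weight is sent to the players of $U_A$.

If $s=-1$, the driver may close the block with any step. If $s=1$, she may close it only with a step announcing that $c$ is zero. Reaching the halting state leads to $\mathrm{win}_A$.

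*If the machine does not halt,* let the announcer tell the truth. The weight accumulated within a block is $s$ times the value of $c$. It is at most $0$ for a closed block, and at most $o(t)$ after $t$ steps of an open one. So the limsup of the averages is at most $0$, whatever the driver does.

*If the machine halts in $H$ steps,* suppose that the announcements depend only on public messages. The steps that would be announced in the next block are then independent of $(c,s)$. Either they are correct up to halting, and $A$ gets $1$, or the first error occurs within $H$ steps and concerns some counter $c$.

If that error is a false "zero", the driver chooses $(c,1)$. If it is a false "nonzero", she chooses $(c,-1)$. She closes the block with the erroneous step, and the block has weight at least $1$. Repeating this, she either reaches $\mathrm{win}_A$ or makes the liminf of the averages at least $1/(H+1)$.

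*Case (a).* Use this module with driver $A$ and announcer $Z=B$. Since $U_A$ is upward closed, $B$ receives only public messages. So the module can be passed if and only if the machine does not halt.

*Case (b).* Take distinct players $A,B,C$ and put $Z=B$. Module $T_1$ has driver $A$ and announcer $B$. Module $T_2$ has driver $C$ and announcer $B$, with the same messages and weights. In $T_2$, player $A$ also announces, and the module goes to $\mathrm{win}_C$ as soon as she and $B$ disagree.

If the machine does not halt, truthful announcements by $A$ and $B$ pass both modules. Conversely, suppose that a profile passes both. Player $C$ can reproduce in $T_2$ any behaviour of the driver in $T_1$. So $B$ always announces what $A$ would, and $A$ receives only public messages. Since $T_1$ is passed, the machine does not halt. ∎

Every architecture that is not tame falls under Proposition 6 or 7. This proves Theorem 3(1).

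## 3 The two-player game abstraction

### 3.1 From two players to a public signal

**Lemma 8.** *Constrained existence for tame two-player architectures reduces in polynomial time to constrained existence for three players with a public signal, where all mean payoffs are publicly visible.*

*Proof.* Write $\bar A$ for the opponent of $A$. The new game $\mathcal G'$ has an additional player $R$, whose actions are the transitions of $\mathcal G$. Its vertices are pairs of a vertex $v$ and a *status*, initially $\mathrm{ok}$. In each round the original players perform a transition $t$ from $v$, and $R$ announces a transition $r$. The status changes as follows.

- From $\mathrm{ok}$, it stays $\mathrm{ok}$ if $r=t$. If $r$ starts at $v$ and the two moves differ exactly in the action of $A$, it is updated as from $\mathrm{hidden}_A$. Otherwise it becomes $\mathrm{err}$.
- From $\mathrm{hidden}_A$, the new status is $\mathrm{hidden}_A$ if $\ell_{\bar A}(t)=\ell_{\bar A}(r)$, and $\mathrm{seen}_A$ otherwise.
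- The statuses $\mathrm{seen}_A$ and $\mathrm{err}$ never change.

The public signal is $r$ if the new status is $\mathrm{ok}$ or hidden. It is $(\bar A,\ell_{\bar A}(t))$ if the new status is $\mathrm{seen}_A$, and $\mathrm{err}$ otherwise.

Player $R$ gets $1$ if the status stays $\mathrm{ok}$ forever, and $0$ otherwise. We add the constraint that she gets $1$, so she has no profitable deviation.

Regular payoffs are evaluated on the underlying play of $\mathcal G$. For a mean payoff, write $w_A(t)=\omega_A(\ell_{\bar A}(t))$. Give $A$ weight $w_A(r)$ on signal $r$, weight $\omega_A(b)$ on signal $(\bar A,b)$, and weight $0$ on other signals. On plays whose statuses lie in $\{\mathrm{ok},\mathrm{hidden}_A,\mathrm{seen}_A\}$, the payoff of $A$ is that of the underlying play.

Given a play $\rho=r_0r_1\cdots$ of $\mathcal G$, encode a signal word $y$ of player $B$ as follows. Along the longest common prefix of $y$ and $\ell_B(\rho)$, replace $y_i$ by $r_i$. Replace each later $y_i$ by $(B,y_i)$. This defines an injective map $c_B$.

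Say that profiles $\sigma$ of $\mathcal G$ and $\sigma'$ of $\mathcal G'$ *correspond* if, for $\rho=\mathrm{out}(\sigma)$,
$$\sigma_B=\sigma'_B\circ c_B\ \text{ for both players }B,\qquad \sigma'_R(r_0\cdots r_{i-1})=r_i\ \text{ for all }i.$$
By injectivity, each $\sigma$ has a corresponding $\sigma'$, and that $\sigma'$ gives $R$ payoff $1$. Conversely, let $\sigma'$ give $R$ payoff $1$, and let $\rho$ underlie its outcome. The first formula then defines a corresponding $\sigma$ with outcome $\rho$.

For corresponding profiles, induction on the length shows the following. Along an $A$-deviation from $\sigma'$, the status stays in $\{\mathrm{ok},\mathrm{hidden}_A,\mathrm{seen}_A\}$, and the public word after an underlying history $h$ is $c_{\bar A}(\ell_{\bar A}(h))$. So $\bar A$ acts identically in the two games. The $A$-deviations of the two profiles thus match, with equal payoffs for $A$, and so do the outcomes. ∎

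From now on, $\preceq$ is total with $k$ classes, and all mean payoffs are visible to everybody.

### 3.2 Labellings

Let $\mathrm{Agt}_1,\dots,\mathrm{Agt}_k$ be the classes, from the best to the least informed. After renaming signal values, the players of $\mathrm{Agt}_j$ share one signal $\ell_j$, with range $\Sigma_j$. There are projections $\Sigma_1\to\dots\to\Sigma_k$ commuting with the signals.

Let $M$ be the set of mean-payoff players. Their weights can be seen as maps $w_A:\Sigma_k\to[-W,W]$, with $W\geq1$.

For each $A\notin M$, choose an automaton $\mathcal B_A$ from her list, and let $p_A$ be its value. Let $\mathrm{Bad}_A$ be the union of her automata of value greater than $p_A$.

A *labelling* is a tuple $(f_1,\dots,f_k)$ of maps $f_j:\Sigma_j^*\to\Gamma_j$. The label $f_j(x)$ gives an action to each player of $\mathrm{Agt}_j$, so a labelling defines a profile $\sigma$. In addition, $f_k(x)$ contains

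- a set $S(x)\subseteq M\cup\{\bot\}$, and
- a state $q_A(x)$ of $\mathcal B_A$ for each $A\notin M$.

As in [BBMU15, Bou18], $S(x)$ lists suspects, and $\bot$ marks the main outcome. The labelling is *sound* if the following hold.

**(S1)** $\bot\in S(\ell_k(h))$ for every prefix $h$ of $\mathrm{out}(\sigma)$. For $A\notin M$, the states $q_A(\ell_k(h))$ along these prefixes form an accepting run of $\mathcal B_A$ on $\mathrm{out}(\sigma)$.

**(S2)** For $A\in M$, we have $A\in S(\ell_k(h))$ for every prefix $h$ of an $A$-deviation.

**(S3)** For $A\notin M$, no $A$-deviation is accepted by $\mathrm{Bad}_A$.

We use $d=2|M|$ coordinates $(A,+)$ and $(A,-)$. The first is evaluated with the same limit as $\mathrm{payoff}_A$, and the second with the opposite limit. A label $\gamma\in\Gamma_k$ with set $S$, followed by a letter $b\in\Sigma_k$, has weights
$$u_{A,+}(\gamma,b)=\begin{cases}w_A(b)&\text{if }\bot\in S\\ W&\text{otherwise,}\end{cases}\qquad u_{A,-}(\gamma,b)=\begin{cases}-w_A(b)&\text{if }A\in S\\ W&\text{otherwise.}\end{cases}$$
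Put $\theta(p)_{A,+}=p_A$ and $\theta(p)_{A,-}=-p_A$. The map $f_k$ *guarantees* $\theta$ if, for every $b_0b_1\cdots\in\Sigma_k^\omega$, the weights $u(f_k(b_0\cdots b_{m-1}),b_m)$, $m\geq0$, satisfy $\mathrm{MP}_i\ge\theta_i$ in every coordinate $i$.

**Lemma 9.** *Let $p$ be a payoff vector with $|p_A|\le W$ for $A\in M$. There is a Nash equilibrium with payoff $p$ if and only if, for some choice of automata $\mathcal B_A$ of value $p_A$, there is a sound labelling in which $f_k$ guarantees $\theta(p)$.*

*Proof.* Take such a labelling. The outcome gives each $A$ at least $p_A$. For $A\notin M$ this is (S1), and for $A\in M$ it follows from (S1) and coordinate $(A,+)$.

Every $A$-deviation gives $A$ at most $p_A$. For $A\notin M$ this is (S3), and for $A\in M$ it follows from (S2) and coordinate $(A,-)$. The outcome is an $A$-deviation, so $\sigma$ is an equilibrium with payoff exactly $p$.

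Conversely, take an equilibrium with payoff $p$. Choose automata $\mathcal B_A$ of value $p_A$ that accept its outcome, and record accepting runs in the labels. Let the sets $S(x)$ be the smallest ones satisfying (S1) and (S2). This labelling is sound.

Fix $\beta\in\Sigma_k^\omega$. An element that is absent from $S(x)$ is absent at all extensions of $x$. If it disappears along $\beta$, the associated coordinates have mean $W\ge|p_A|$.

If $\bot$ never disappears, then $\beta=\ell_k(\mathrm{out}(\sigma))$, and coordinate $(A,+)$ has value $p_A$. If $A$ never disappears, König's lemma gives an $A$-deviation $\rho$ with $\ell_k(\rho)=\beta$. Coordinate $(A,-)$ then has value $-\mathrm{payoff}_A(\rho)\ge-p_A$. ∎

### 3.3 Construction of the game structure

Let $\mathcal N$ be a Büchi automaton over $\Gamma_j\times\dots\times\Gamma_k\times\Sigma_j$. Given $(f_j,\dots,f_k)$, each $\beta\in\Sigma_j^\omega$ defines a word whose $m$-th letter is
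$$(f_j(\beta_{<m}),\dots,f_k(\beta_{<m}),\beta_m),$$
where the arguments are projected to the appropriate alphabets. The tuple *avoids* $\mathcal N$ if none of these words is accepted.

**Lemma 10.** *One can build, in exponential time, a Büchi automaton $\mathcal N_1$ with polynomially many states such that a labelling is sound if and only if it avoids $\mathcal N_1$.*

*Proof.* The automaton guesses a violated condition and the player $A$ concerned, if any. It then guesses a play, one transition at a time, whose $\ell_1$-signals are the letters it reads. It checks that the actions agree with the labels, for all players in case (S1), and for all players except $A$ in the other cases.

Along this play it looks for the violation:

- a missing element of $S$;
- an illegal initial state or step in the proposed run of $\mathcal B_A$;
- a point after which that run sees no accepting state; or
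- an accepting run of $\mathrm{Bad}_A$.

A state stores the guess, the last transition and one state of a payoff automaton. ∎

The next lemma removes the best informed level.

**Lemma 11.** *Let $j<k$, let $\mathcal N$ be as above with $s$ states, and let $\mathcal D$ be the automaton given by (F3), with state set $Q$. Put $\Gamma'_{j+1}=\Gamma_{j+1}\times\Gamma_j^Q$. There is a Büchi automaton $\mathcal N'$ over $\Gamma'_{j+1}\times\Gamma_{j+2}\times\dots\times\Gamma_k\times\Sigma_{j+1}$, with $O(s|Q|)$ states, such that for all $f_{j+1},\dots,f_k$ the following are equivalent:*

1. *for some $f_j$, the tuple $(f_j,\dots,f_k)$ avoids $\mathcal N$;*
2. *for some $g:\Sigma_{j+1}^*\to\Gamma_j^Q$, the tuple $((f_{j+1},g),f_{j+2},\dots,f_k)$ avoids $\mathcal N'$.*

*Proof.* The automaton $\mathcal N'$ simulates $\mathcal D$. In state $q$, on reading $((\gamma_{j+1},\eta),\gamma_{j+2},\dots,\gamma_k,b)$, it guesses $b'\in\Sigma_j$ projecting to $b$. It then feeds $(\eta(q),\gamma_{j+1},\dots,\gamma_k,b')$ to $\mathcal D$. It accepts if the simulated run is rejecting. This becomes a Büchi condition after guessing the largest recurring priority and a point after which no larger one occurs.

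Consider the parity game on $Q\times\Sigma_{j+1}^*$, with the priorities of $\mathcal D$, started at the initial state and the empty word. At $(q,x)$, Eve picks $\gamma\in\Gamma_j$, and Adam picks $b'\in\Sigma_j$. Then $\mathcal D$ reads $(\gamma,f_{j+1}(x),\dots,f_k(x),b')$, and $x$ is extended by the projection of $b'$.

A strategy of Eve amounts to a map $f_j$, and it wins exactly when the tuple in (1) avoids $\mathcal N$. A positional strategy is a map $g$, and it wins exactly when the tuple in (2) avoids $\mathcal N'$. The equivalence follows from (F2). ∎

Apply Lemma 11 successively $k-1$ times, starting from $\mathcal N_1$. This gives automata $\mathcal N_2,\dots,\mathcal N_k$ and an enlarged last label alphabet $\Gamma_k^\star$, which projects onto $\Gamma_k$. By induction, $\mathcal N_j$ has a $(j-1)$-fold exponential number of states and a $j$-fold exponential alphabet.

Let $\mathcal D_k$ be obtained from $\mathcal N_k$ by (F3). The arena $\mathcal E$ is defined as follows.

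- Eve's states are those of $\mathcal D_k$, with the same initial state.
- From $q$, she picks $\gamma\in\Gamma_k^\star$ and moves to Adam's state $(q,\gamma)$, with weight $0$.
- Adam picks $b\in\Sigma_k$ and moves to the successor of $q$ on $(\gamma,b)$, with weight $2u(\gamma,b)$.
- Both $q$ and $(q,\gamma)$ have the priority of $q$.

### 3.4 Correctness of the abstraction

**Theorem 12.** *Let $p$ be a payoff vector with $|p_A|\le W$ for $A\in M$. There is a Nash equilibrium with payoff $p$ if and only if, for some choice of automata $\mathcal B_A$ of value $p_A$, Eve wins $\Omega(\theta(p))$ in $\mathcal E$.*

*The arena $\mathcal E$ can be built in $k$-fold exponential time, and its number of priorities is $(k-1)$-fold exponential.*

*Proof.* Strategies of Eve amount to maps $\Sigma_k^*\to\Gamma_k^\star$. Such a map ensures the parity condition exactly when it avoids $\mathcal N_k$. By Lemmas 10 and 11, the projections to $\Gamma_k$ of these maps are exactly the last components $f_k$ of sound labellings.

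The map ensures the mean-payoff conditions exactly when its projection guarantees $\theta(p)$. The factor $2$ compensates for the two edges in each round. Lemma 9 gives the equivalence, and (F3) gives the sizes. ∎

## 4 Algorithmics

The arena $\mathcal E$ is large, but it has few priorities and few dimensions. We need an algorithm whose exponent depends only on these two parameters.

In Sections 4.1 and 4.2 we fix an arena with $N\geq 2$ states and $c$ priorities, and with weights in $[-W,W]^d$, where $W\ge1$.

### 4.1 Reduction to one-dimensional games

Put $\mathcal F=\{I\cup\{j\}:j\in J\}$ if $J\neq\emptyset$, and $\mathcal F=\{I\}$ otherwise. A *direction* is a nonzero vector $\lambda\in\mathbb R_{\ge0}^d$ whose support lies in some $D\in\mathcal F$. Let $\Lambda$ be the set of integer directions with entries at most $((d+1)NW)^{d+1}$.

A *subarena* $H$ is a set of states that induces a graph without dead ends. For nonempty $H$, let $\mathrm{val}_H(\lambda)$ be the least value of a state in the mean-payoff game on $H$ with weights $\lambda\cdot u$. Call $H$ *$\theta$-good* if
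$$\mathrm{val}_H(\lambda)\ge\lambda\cdot\theta\quad\text{for all }\lambda\in\Lambda .$$

**Lemma 13.** *If $H$ is $\theta$-good, then $\mathrm{val}_H(\lambda)\ge\lambda\cdot\theta$ for every direction $\lambda$.*

*Proof.* Suppose that this fails for a direction $\lambda^*$ supported in $D$. By (F1), there are a state and a positional strategy of Adam under which every reachable simple cycle $C$ satisfies $\lambda^*\cdot u(C)<|C|\,\lambda^*\cdot\theta$.

Over vectors $\lambda$ supported in $D$ and reals $z$, maximise $\lambda\cdot\theta-z$ subject to
$$\lambda\ge0,\qquad \textstyle\sum_i\lambda_i=1,\qquad \lambda\cdot u(C)\le|C|\,z\ \text{ for all these cycles }C .$$
The optimum is finite and positive. The feasible region contains no line, so the optimum is attained at a vertex.

That vertex solves a nonsingular system of order at most $d+1$, with integer coefficients bounded by $NW$. By Cramer's rule, its $\lambda$ is a positive multiple of some $\lambda'\in\Lambda$. The same strategy of Adam shows that $\mathrm{val}_H(\lambda')<\lambda'\cdot\theta$, a contradiction. ∎

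Adam will be able to interrupt Eve's strategies, so we need bounds that hold on all finite prefixes. A strategy of Eve is *steady on $D$ for $\theta$* if, for every $\varepsilon>0$, there is a constant $K_\varepsilon$ such that every compatible path $\pi$ from a state where the strategy is started satisfies
$$u_i(\pi)\ge(\theta_i-\varepsilon)|\pi|-K_\varepsilon\qquad\text{for all } i\in D .$$

**Lemma 14.** *If $H$ is $\theta$-good and $D\in\mathcal F$, then Eve has a strategy $\tau_D$ in $H$ that is steady on $D$ for $\theta$ from all states.*

*Proof.* This is Blackwell's argument [Bla56, CV13]. Work with the weights $u-\theta$ restricted to $D$. Let $\kappa$ be $N$ times their largest Euclidean norm.

Eve plays in stages, and stage $r$ has $r$ steps. Let $s_r$ be the total weight after stage $r$, with $s_0=0$. Put $\lambda_r=\max(-s_r,0)$ coordinatewise, and $a_r=\|\lambda_r\|$. In stage $r$ she plays an optimal positional strategy for the direction $\lambda_{r-1}$, or arbitrarily if $\lambda_{r-1}=0$.

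By Lemma 13, every cycle compatible with this strategy has a weight whose scalar product with $\lambda_{r-1}$ is nonnegative. Removing cycles from the path of stage $r$ leaves fewer than $N$ edges. So the weight $y$ of the stage satisfies $\lambda_{r-1}\cdot y\ge-\kappa a_{r-1}$, and also $\|y\|\le\kappa r$. Since $s_r\ge y-\lambda_{r-1}$,
$$a_r^2\le\|\lambda_{r-1}-y\|^2\le(a_{r-1}+\kappa)^2+\kappa^2r^2 .$$
Put $b_r=(1^2+\dots+r^2)^{1/2}$. Induction and the triangle inequality in $\mathbb R^2$ give
$$a_r\le\kappa\,\|(b_{r-1}+r,\;r)\|\le\kappa(b_r+r)=O(r^{3/2}).$$
A path of length $m$ meets $O(\sqrt m)$ stages. Its deficit in each coordinate is therefore $O(m^{3/4})$, uniformly over all paths. ∎

### 4.2 Solving parity games with several mean payoffs

Inside a subarena $H$, write $\mathrm{Attr}_P(X)$ for the set of states from which player $P$ can force a visit to $X$. Player $P$ can do so positionally, within $N$ steps. The complement of $\mathrm{Attr}_P(X)$ is a subarena that $P$ cannot leave.

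The procedure $\mathrm{Solve}_\theta(H)$ splits $H$ into a part for Eve and a part for Adam. Both are empty if $H$ is empty. Otherwise it proceeds as follows.

1. If $H$ is not $\theta$-good, take $\lambda\in\Lambda$ witnessing this. Let $X$ be the set of states whose value for $\lambda\cdot u$ is below $\lambda\cdot\theta$. Put $O=\text{Adam}$ and go to step 3.
2. Otherwise, let $T$ be the set of states of largest priority in $H$. Let $P$ be Eve if this priority is even and Adam if it is odd, and let $O$ be the other player. Run $\mathrm{Solve}_\theta(H')$ for $H'=H\setminus\mathrm{Attr}_P(T)$, and let $X$ be the part of $O$. If $X$ is empty, give all of $H$ to $P$ and stop.
3. Put $Y=\mathrm{Attr}_O(X)$. Run $\mathrm{Solve}_\theta(H\setminus Y)$ and add $Y$ to the part of $O$.

A set $X\subseteq H$ is an *Eve-dominion for $\theta$* if, from its states, she has a strategy that keeps the play in $X$, ensures $\Omega(\theta)$, and is steady on $I$ for $\theta$. It is an *Adam-dominion for $\theta$* if he has a positional strategy that keeps the play in $X$ and ensures that $\Omega(\theta)$ fails.

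**Lemma 15.** *Suppose that every $\theta$-good subarena is $\theta'$-good. Then $\mathrm{Solve}_\theta(H)$ returns an Eve-dominion for $\theta'$ and an Adam-dominion for $\theta$.*

Taking $\theta'=\theta$ shows that the procedure computes the winning regions. The general form will be used to find small thresholds.

*Proof.* We use induction on $|H|$. Dominions refer to $\theta'$ for Eve and to $\theta$ for Adam.

*The set $X$ is a dominion of $O$ in $H$.* If $X$ comes from step 2, this follows from induction, since $P$ cannot leave $H'$.

If it comes from step 1, Adam's optimal strategy keeps the play in $X$, and makes the limsup of the averages of $\lambda\cdot u$ smaller than $\lambda\cdot\theta$. The support of $\lambda$ contains at most one coordinate of $J$. Suppose that the play satisfied $\Omega(\theta)$, and consider times along which this coordinate, if there is one, tends to its limsup. Along these times the averages of $\lambda\cdot u$ would have liminf at least $\lambda\cdot\theta$, a contradiction.

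*Step 3 is correct.* Player $O$ cannot leave $H\setminus Y$, so a dominion of the other player in $H\setminus Y$ is one in $H$.

Player $O$ follows the strategy for the recursively computed part until the play enters $Y$, if it ever does. Then $O$ attracts to $X$ and follows the strategy for $X$. The conditions are prefix-independent, and only boundedly many steps lie outside the two strategies. So winning, steadiness and positionality are all preserved.

*Step 2 is correct when $X=\emptyset$ and $P$ is Adam.* He follows his strategy in $H'$ and attracts to $T$ elsewhere. From $T$ he takes any fixed edge inside $H$. A play either eventually stays in $H'$ or visits $T$ infinitely often. He wins in both cases.

*Step 2 is correct when $X=\emptyset$ and $P$ is Eve.* Here $H$ is $\theta'$-good, and she has a steady winning strategy on all of $H'$. Take the strategies $\tau_D$ of Lemma 14 for $\theta'$, and let $D_1,D_2,\dots$ run cyclically through $\mathcal F$. She plays in phases. Phase $r$ has three parts.

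- (a) If the play is in $H'$, she starts her strategy for $H'$ afresh, and follows it as long as the play stays there.
- (b) She attracts to $T$.
- (c) If $t$ steps have been played in total, she starts $\tau_{D_r}$ afresh and follows it for $r(t+1)$ steps.

Phase $r$ lasts at least $r$ steps, so a path of length $m$ meets at most $\sqrt{2m}+1$ phases. Each phase consists of two segments that are steady on $I$, and at most $N+1$ further steps. So for each $\varepsilon>0$ there is $K$ such that, for $i\in I$, the $u_i$-weight of the path is at least
$$(\theta'_i-\varepsilon)m-K(\sqrt{2m}+1).$$
The right-hand side is at least $(\theta'_i-2\varepsilon)m$ minus a constant. Hence the strategy is steady on $I$, and it ensures the liminf conditions.

If some part (a) lasts forever, the play is winning by prefix-independence. Otherwise $T$ is visited infinitely often, and the parity condition holds. Let $j\in J$, and consider the infinitely many phases with $j\in D_r$. With $t$ as in (c) and $L=r(t+1)$, the average of $u_j$ at the end of such a phase is at least
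$$\frac{-Wt+(\theta'_j-\varepsilon)L-K_\varepsilon}{t+L}.$$
This tends to $\theta'_j-\varepsilon$ as $r\to\infty$. Since $\varepsilon$ is arbitrary, $\mathrm{MP}_j\ge\theta'_j$. ∎

**Theorem 16.** *Let $\Theta\subseteq\mathbb R^d$ be a bounded polyhedron, given by non-strict inequalities with integer coefficients bounded by $K\geq1$. Put $\Delta=(d+1)NWK$, and let $E$ be the size of the input. In time $E^{O(c)}\Delta^{O(d^3)}$ one can decide whether Eve wins $\Omega(\theta)$ from a given state for some $\theta\in\Theta$, and if so compute such a rational $\theta$.*

*Proof.* We first bound the threshold, in the spirit of [BR15]. Suppose that Eve wins for $\theta\in\Theta$. Consider
$$\Theta'=\{\theta'\in\Theta:\ \lambda\cdot\theta'\le\mathrm{val}_H(\lambda)\text{ for all }\lambda\in\Lambda\text{ and all }\theta\text{-good }H\}.$$
This is a bounded polyhedron containing $\theta$. By Lemma 15, Eve wins from the given state for every $\theta'\in\Theta'$.

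By (F1), the inequalities defining $\Theta'$ can be written with integer coefficients bounded by $\Delta^{O(d)}$. By Cramer's rule, a vertex of $\Theta'$ has numerators and a common denominator bounded by $\Delta^{O(d^2)}$. There are $\Delta^{O(d^3)}$ such vectors. We run $\mathrm{Solve}$ for each of them that lies in $\Theta$.

A call makes at most two recursive calls, both on fewer states, and the one in step 2 has fewer priorities. So there are $N^{O(c)}$ calls. Each solves $|\Lambda|\le\Delta^{O(d^2)}$ one-dimensional games with weights bounded by $\Delta^{O(d)}$. The time bound follows from (F1). ∎

**Corollary 17.** *Given an arena, a state and a rational vector $\theta$, deciding whether Eve wins $\Omega(\theta)$ is coNP-complete.*

*Proof.* Hardness holds already without priorities [VCD+15]. By Lemma 15, if Adam wins, he wins positionally. Guess his strategy, which leaves a graph controlled by Eve alone.

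She wins in this graph if and only if the following holds for some even priority $a$. The subgraph of priorities at most $a$ has a nontrivial strongly connected component $H$ that is reachable in the graph, contains priority $a$, and is $\theta$-good. Indeed, a winning play ends in a component with the first two properties, and the argument for step 1 shows that it must be good. Conversely, in such a component she plays the phases above without part (a).

By Lemma 13, $H$ fails to be good exactly when some direction $\lambda$ makes all its cycles negative for $\lambda\cdot(u-\theta)$. After scaling, this means that for some $D\in\mathcal F$ there are $\lambda\ge0$ supported in $D$ and $\varphi:H\to\mathbb R$ with
$$\lambda\cdot(u(e)-\theta)+\varphi(s')-\varphi(s)\le-1$$
for every edge $e:s\to s'$ of $H$. Linear programming decides this in polynomial time. ∎

### 4.3 The upper bound

**Theorem 18.** *For each $k\geq1$, constrained existence is in $k$-EXPTIME for tame architectures of height at most $k$.*

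*Proof.* By Lemma 8, we may assume the setting of Section 3.2. Enumerate the exponentially many choices of automata $\mathcal B_A$ whose values satisfy the constraints. For each choice, build $\mathcal E$ and apply Theorem 16 to
$$\Theta=\{\theta(p):\ \nu_A\le p_A\le\nu'_A\text{ and }|p_A|\le W\text{ for all }A\in M\}.$$
This is correct by Theorem 12.

Here $E$ and $\Delta$ are $k$-fold exponential, $c$ is $(k-1)$-fold exponential, and $d$ is polynomial. So $E^{O(c)}\Delta^{O(d^3)}$ is $k$-fold exponential. ∎

For rational thresholds, all the strategies constructed above are computable. A positive answer therefore comes with a rational payoff vector and a program that plays an equilibrium.

### 4.4 The lower bound

A direct encoding of distributed synthesis with $k$ levels uses $k+1$ players, one of them acting as the environment. We may have only $k$ players. We therefore split the verification into tests that each involve at most two strategies, and let another player run each test.

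**Theorem 19.** *For every tame architecture of height $k$, the existence problem is $k$-EXPTIME-hard.*

*Proof.* The class $k$-EXPTIME equals alternating $(k-1)$-fold exponential space [CKS81]. Fix a one-tape alternating machine with such a space bound, all of whose computations halt, and an input word. We assume the following normal form.

- The machine works strictly between two end-markers.
- It is deterministic except in existential and universal *choice states*. There one bit selects the next control state, and nothing else changes.
- Halting configurations repeat forever.

Put $L_j=L_{j-1}2^{L_{j-1}}$, where $L_0\geq3$ is polynomial and large enough for every configuration to fit in a word of length $L_{k-1}$. Choose players $P_1\succ\dots\succ P_k$. For $k=1$, any player can be $P_1$.

*Messages.* There are modules $T_1,\dots,T_k$, with rounds numbered from $0$. In each round of $T_j$, its *tester* chooses bits $g_0,\dots,g_{k-1}$ and $x$. The bit $x$ is public, $g_0$ is sent to nobody, and $g_i$ is sent to $P_i$ for $i\ge1$. Nothing else is signalled unless a check fails, in which case the module goes to the tester's sink. So all modules look alike to the players until then, and $P_j$ does not see $g_{j-1}$.

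For $j<k$, player $P_j$ is *started* in the first round in which $g_j=1$. Player $P_k$ is started in round $0$. A player started in round $t$ writes a word $y_1y_2\cdots$, playing $y_i$ in round $t+i$.

For $1\le j<k$, the letters of $P_j$ are triples $(b,c,e)$ of bits, and she *rings* when she plays $(1,1,1)$. We say that she *measures $L$* if, for every sequence of the tester's bits that starts her, she first rings exactly $L$ rounds after being started. The role of $P_0$ is played by a clock built into $T_1$, which is started by $g_0$ and measures $L_0$.

*The required words.* Write $L=L_{j-1}$. For $j<k$, the word of $P_j$ should satisfy:

1. $c_1=1$; and $c_{i+1}=1$ if $e_i=1$, while $c_{i+1}=c_i\wedge b_i$ otherwise;
2. for $i\le L$, we have $b_i=0$, and $e_i=1$ only for $i=L$, where it does hold;
3. $b_{i+L}=b_i\oplus c_i$ and $e_{i+L}=e_i$ for all $i$.

The unique such word counts from $0$ modulo $2^L$, in blocks of $L$ bits with the least significant bit first. Its first letter $(1,1,1)$ is at position $L2^L=L_j$.

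For $j=k$, the letters are tape cells, and the cell under the head also carries the control state. The word should satisfy:

1. no letter carries the rejecting state;
2. the first $L$ letters form the initial configuration, with end-markers at positions $1$ and $L$;
3. $y_{i+L}$ is a legal next content of cell $y_i$, given its neighbours $y_{i-1}$ and $y_{i+1}$. End-markers are copied. If $y_i$ carries a universal state, the choice must be the bit $x$ of round $i$.

*The checks.* Module $T_j$ always checks condition 1 for $P_j$.

If $P_{j-1}$ is started in the same round as $P_j$, the module checks condition 2, taking the first ring of $P_{j-1}$ as position $L$.

If $P_{j-1}$ is started in the round in which $y_i$ is written, the module stores $y_i$. For $j=k$ it also stores the two neighbouring letters and the bit $x$. It checks condition 3 against the letter written at the first ring of $P_{j-1}$.

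Each module has polynomial size, and the checks of $T_j$ involve only the letters of $P_j$ and $P_{j-1}$.

*The testers.* If $k=1$, put $Z=P_1$ and let another player be the tester. If $k\ge2$, then $n\ge3$, and we put $Z=P_2$. A player other than $P_1,P_2$ tests $T_1$ and $T_2$, and $P_1$ tests $T_j$ for $j\ge3$. Thus the tester of $T_j$ is never $Z$, $P_j$ or $P_{j-1}$. An action consists of a letter and a tuple of tester's bits, and each module ignores the components it does not use.

*Correctness.* If the machine accepts, let each $P_j$ with $j<k$ write her counter once started. Let $P_k$ write the computation, resolving existential choices by a winning strategy. No check ever fails, so this profile passes all modules.

Conversely, suppose that a profile passes all modules. We show by induction on $j$ that, for every sequence of tester's bits that starts $P_j$, her word satisfies conditions 1–3. For $j<k$, this implies that she measures $L_j$.

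By induction, $P_{j-1}$ measures $L_{j-1}$. Fix a sequence of bits. The tester of $T_j$ can produce it with the bits $g_{j-1}$ changed at will, and this does not affect the word of $P_j$. She can therefore have condition 2 checked, or any single instance of condition 3, on this same word. No check fails, so all the conditions hold.

It follows that $P_k$ writes a non-rejecting computation for every sequence of bits $x$. The bit resolving a universal choice is revealed only after the cell carrying that choice state has been written. Earlier existential choices cannot depend on it. Setting $x=0$ in all other rounds, we obtain a winning strategy for the existential player, so the machine accepts.

Lemma 5 completes the reduction. ∎

Theorems 18 and 19 prove Theorem 3(2), and Corollary 4 is the case of a single class.

## 5 Conclusion

With a public signal, deciding the existence of an equilibrium is EXPTIME-complete, like solving a zero-sum game with imperfect information. Invisible ω-regular payoffs and visible mean payoffs can be combined at no further cost. With three or more players, each additional level of information costs exactly one exponential. With two players, private signals cost nothing, provided each player sees the weights of the other.

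Our undecidability results concern all the games of an architecture. Subclasses defined by the structure of the graph, or by explicit communication as in [BT19], may still be decidable.
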